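# A direct proof of scattering below the ground state for the 3D cubic inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Farah–Guzmán scattering theorem for $iu_t+\Delta u+|x|^{-b}|u|^2u=0$ on $\mathbb R^3$. Below the ground state, one explicit bounded virial functional is monotone for all time. This places the solution in $L^2_tL^6_x(\mathbb R\times B)$ for every ball $B$. The global Strichartz bound then follows from an inequality that is linear in the unknown norm. No concentration-compactness, small-data theory or scattering criterion is used. The proof covers non-radial data and all $0<b<1$, and it gives an explicit bound.

## 1. Introduction

Consider
$$
i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|x|^{-b}|u|^2u,\qquad u(0)=u_0\in H^1(\mathbb R^3). \tag{1}
$$
Write $r=|x|$, $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^3)}$, $s_c=\frac{1+b}2$, and
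$$
M(f)=\|f\|_2^2,\qquad P(f)=\int r^{-b}|f|^4\,dx,\qquad E(f)=\tfrac12\|\nabla f\|_2^2-\tfrac14P(f).
$$
Let $Q$ be the ground state, the positive radial $H^1$ solution of $\Delta Q-Q+r^{-b}Q^3=0$.

**Theorem.** *Let $0<b<1$, and let $u_0\in H^1(\mathbb R^3)$ satisfy*
$$
\|\nabla u_0\|_2^{s_c}\|u_0\|_2^{1-s_c}<\|\nabla Q\|_2^{s_c}\|Q\|_2^{1-s_c},\qquad
E(u_0)^{s_c}M(u_0)^{1-s_c}<E(Q)^{s_c}M(Q)^{1-s_c}. \tag{2}
$$
*Then the solution of (1) is global, and there are $u_\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0 .
$$
*Moreover, if $u$ is rescaled so that $M(u_0)=M(Q)$, then*
$$
\|u\|_{L^2(\mathbb R;W^{1,6})}\le C_b\,\big(E(Q)-E(u_0)\big)^{-\frac{1+b}{4b}}. \tag{3}
$$

The first condition in (2) forces $E(u_0)\ge0$ (see Step 1), so the second makes sense.

### Previous proofs

Farah and Guzmán [FG] proved scattering under (2) for radial data and $0<b<\frac12$. They used the concentration-compactness and rigidity method of Kenig–Merle [KM] and Holmer–Roudenko [HR]. Miao, Murphy and Zheng [MMZ] removed the radial assumption by the same method; see also [CFGM].

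Campos [C] gave a proof for radial data without concentration-compactness, following Dodson and Murphy [DM]. Murphy [M] did so for non-radial data and $0<b<\frac12$. Campos and Cardoso [CC] extended his argument to other powers and dimensions, including (1) for all $0<b<1$. So the scattering statement above is known.

The simplest earlier proof that I know is Murphy's. Beyond the local theory and the uniform $H^1$ bound, it has three parts.

1. A small-data scattering theorem.
2. A scattering criterion modelled on Tao's [T]. Its proof splits the Duhamel integral into the recent and the distant past. It uses propagation of local mass, the dispersive estimate, fractional Hardy inequalities and several interpolations.
3. A virial/Morawetz estimate,
$$\int_0^T\!\!\int_{r\le R}r^{-b}|u|^4\,dx\,dt\lesssim R+TR^{-b}.$$

The error term in part 3 grows with $T$, so local decay is obtained only along a sequence of times. Parts 1 and 2 convert this weak information into scattering.

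### What is new

We prove a virial estimate with **no error term** (Lemma 2). The weight is chosen so that the quadratic localization error has a good sign and the quartic localization error is absorbed by the main term. This takes about as much work as part 3.

Parts 1 and 2 then disappear. They are replaced by Hölder's inequality on three regions of space (Lemma 1) and one absorption (Step 4). The proof uses one Strichartz pair and no fractional derivatives, and it never subdivides the time axis. To my knowledge, Lemma 2 and the bound (3) are also new for (1).

The ingredients have precedents.

- Virial weights that saturate at infinity go back to Ogawa and Tsutsumi [OT].
- Nakanishi and Schlag [NS] used a monotone localized virial functional in their one-pass theorem for the radial cubic NLS, as did Guo and Nakanishi [GN] for the Zakharov system. Both papers then obtain scattering by concentration-compactness.
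- Kowalczyk, Martel and Muñoz [KMM], in one dimension, take a multiplier with derivative $\chi^2$ and absorb errors into the kinetic energy of $\chi u$. We borrow this device.
- Estimating $F(u)$ in $W^{1,6/5}$ by Hölder's and Hardy's inequalities is as in [M].

## 2. Results we quote

From now on $0<b<1$, and implicit constants depend only on $b$. We use the classical Sobolev, Hardy and Gagliardo–Nirenberg inequalities on $\mathbb R^3$:
$$
\|f\|_6+\|f/r\|_2\lesssim\|\nabla f\|_2,\qquad \|f\|_2\lesssim\|\nabla f\|_{6/5},\qquad \|f\|_\infty^2\lesssim\|f\|_6\|\nabla f\|_6 .
$$
We also use three standard results, all of which are inputs to [M] as well.

**(A) Local theory** ([GS]; [G, Theorem 1.3 and Corollary 1.5 in the arXiv version]). For $u_0\in H^1$, problem (1) has a unique maximal solution $u\in C(I;H^1)$. It conserves $M$ and $E$, and it lies in $L^2(J;W^{1,6})$ for each compact $J\subset I$. If $\sup_{t\in I}\|u(t)\|_{H^1}<\infty$, then $I=\mathbb R$.

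**(B) Sharp Gagliardo–Nirenberg inequality** ([F, Theorem 1.2]). For $f\in H^1$,
$$
(3+b)P(f)\le4\left(\frac{\|f\|_2}{\|Q\|_2}\right)^{1-b}\left(\frac{\|\nabla f\|_2}{\|\nabla Q\|_2}\right)^{1+b}\|\nabla f\|_2^2,
$$
with equality for $f=Q$. Also $\|\nabla Q\|_2^2=\frac{3+b}{1-b}\|Q\|_2^2\ge\|Q\|_2^2$.

**(C) Strichartz estimates** ([KT]). For any interval $J$ and any $t_0\in J$,
$$
\Big\|e^{i(t-t_0)\Delta}f+i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{L^2(J;W^{1,6})}\lesssim\|f\|_{H^1}+\|G\|_{L^2(J;W^{1,6/5})},
$$
$$
\Big\|\int_Je^{-is\Delta}G(s)\,ds\Big\|_{H^1}\lesssim\|G\|_{L^2(J;W^{1,6/5})}.
$$

## 3. Proof of the theorem

### Step 1. The solution stays below the ground state

This step is standard [HR, F]. We may assume $u_0\neq0$. The scaling $u\mapsto\lambda^{(2-b)/2}u(\lambda^2t,\lambda x)$ preserves (1), (2) and the scattering property, and it multiplies the $L^2$ norm by $\lambda^{-s_c}$. So we may also assume $\|u_0\|_2=\|Q\|_2$. Put
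$$
y(t)=\frac{\|\nabla u(t)\|_2}{\|\nabla Q\|_2},\qquad g(y)=\frac{y^2}2-\frac{y^{3+b}}{3+b}.
$$
By (2), (B) and the conservation laws, $0<y(0)<1$ and
$$
g(y(t))\le\frac{E(u_0)}{\|\nabla Q\|_2^2}<\frac{E(Q)}{\|\nabla Q\|_2^2}=g(1).
$$
The function $g$ is strictly increasing on $[0,1]$ and $g(0)=0$. Hence $E(u_0)>0$, and $E(u_0)/\|\nabla Q\|_2^2=g(1-2\delta)$ for a unique $\delta\in(0,\frac12)$. By continuity of $y$,
$$
\|u(t)\|_2=\|Q\|_2,\qquad\|\nabla u(t)\|_2\le(1-2\delta)\|\nabla Q\|_2 \tag{4}
$$
throughout the lifespan. By (A), $u$ is global.

### Step 2. An estimate for the nonlinearity

**Lemma 1.** *Let $f\in H^1\cap W^{1,6}$ with $\|f\|_{H^1}\le\|Q\|_{H^1}$, and let $0<\varepsilon<1$. Then*
$$
\|F(f)\|_{W^{1,6/5}}\lesssim(\varepsilon^{1-b}+\varepsilon^b)\|f\|_{W^{1,6}}+\varepsilon^{-b}\|f\|_{L^6(r\le1/\varepsilon)} .
$$

*Proof.* We have $|F(f)|+|\nabla F(f)|\lesssim r^{-b}|f|^2\,(|f|+|\nabla f|+|f|/r)$. By Hölder's and Hardy's inequalities,
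$$\|F(f)\|_{W^{1,6/5}}\lesssim\|r^{-b}|f|^2\|_3 .$$
Split $\mathbb R^3$ into the regions $r<\varepsilon$, $\ \varepsilon\le r\le1/\varepsilon$ and $r>1/\varepsilon$. Since $\|r^{-b}\|_{L^3(r<\varepsilon)}\lesssim\varepsilon^{1-b}$,
$$
\|r^{-b}|f|^2\|_3\lesssim\varepsilon^{1-b}\|f\|_\infty^2+\varepsilon^{-b}\|f\|^2_{L^6(r\le1/\varepsilon)}+\varepsilon^b\|f\|_6^2 .
$$
Now use $\|f\|_\infty^2\lesssim\|f\|_6\|\nabla f\|_6$ and $\|f\|_6\lesssim1$. ∎

### Step 3. A virial estimate with no error term

**Lemma 2.** *For every $L\ge1$,*
$$
\int_{\mathbb R}\|u(t)\|_{L^6(r\le L)}^2\,dt\lesssim L^2\,\delta^{-1-1/b}.
$$

*Proof.* Let $R\ge1/\delta$, to be fixed below. Define
$$
w(r)=\Big(1+\frac rR\Big)^{-1-b},\qquad h(r)=\frac1r\int_0^rw(s)\,ds,\qquad X(x)=h(r)\,x,\qquad v=\sqrt w\,u .
$$
Since $w$ decreases from $1$ and $\int_0^\infty w=R/b$,
$$
w\le h\le\min\Big\{1,\frac R{br}\Big\}. \tag{5}
$$
Since $(rh)'=w$,
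$$
\partial_jX_k=h\,\delta_{jk}+(w-h)\frac{x_jx_k}{r^2},\qquad\operatorname{div}X=w+2h .
$$
Thus the symmetric matrix $(\partial_jX_k)$ has eigenvalues $w,h,h$, all at least $w$. Both $X$ and $\operatorname{div}X$ are bounded and Lipschitz. By (4) and (5), the functional
$$
A(t)=2\operatorname{Im}\int\bar u\,X\cdot\nabla u\,dx
$$
satisfies $|A(t)|\lesssim R$ for all $t$.

**(a) The virial identity.** The function $A$ is locally absolutely continuous, and $A'=K(u)-N(u)$ for almost every $t$. Here, summing over repeated indices,
$$
K(u)=\int\Big(4\,\partial_jX_k\operatorname{Re}(\partial_j\bar u\,\partial_ku)+\nabla\operatorname{div}X\cdot\nabla|u|^2\Big),\qquad
N(u)=\int(\operatorname{div}X+bh)\,r^{-b}|u|^4 .
$$

This is the usual identity; we include the verification. The operator $\Lambda=X\cdot\nabla+\frac12\operatorname{div}X$ is skew-symmetric, and $A=2\operatorname{Im}\int\bar u\Lambda u$. If $u$ is spatially smooth and $iu_t+\Delta u+G=0$, then
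$$
A'=-4\operatorname{Re}\int\overline{(\Delta u+G)}\,\Lambda u=K(u)-4\operatorname{Re}\int\bar G\,\Lambda u .
$$
The last equality holds because $4\operatorname{Re}(\nabla\bar u\cdot\nabla\Lambda u)$ is the integrand of $K(u)$ plus $2\operatorname{div}(X|\nabla u|^2)$.

For our solution, $G=F(u)$ lies in $L^2_{\rm loc}(\mathbb R;L^2)$, by (A), Lemma 1 and $W^{1,6/5}\subset L^2$. The quantities $A$ and $K$ and the map $\Lambda:H^1\to L^2$ are continuous on $H^1$. So the time-integrated formula extends to our solution by mollifying $u$ and $G$ in $x$. Finally, $u(t)\in H^1\cap L^\infty$ for almost every $t$, and an integration by parts gives
$$
4\operatorname{Re}\int\overline{F(u)}\,\Lambda u=\int r^{-b}\big(X\cdot\nabla|u|^4+2|u|^4\operatorname{div}X\big)=N(u).
$$

**(b) The quadratic term.** Expanding $\nabla v$ gives
$$
4w|\nabla u|^2=4|\nabla v|^2-2\nabla w\cdot\nabla|u|^2-\frac{(w')^2}w|u|^2 .
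$$
Also $\Delta h=(rh)''/r=w'/r$, so $\Delta(w-2h)=w''$. This holds in the sense of distributions on all of $\mathbb R^3$, because $\nabla(w-2h)$ is bounded. Therefore
$$
\begin{aligned}
K(u)&\ge\int\Big(4w|\nabla u|^2+\nabla(w+2h)\cdot\nabla|u|^2\Big)\\
&=4\|\nabla v\|_2^2+\int\Big(w''-\frac{(w')^2}w\Big)|u|^2\ \ge\ 4\|\nabla v\|_2^2,
\end{aligned} \tag{6}
$$
since $w''-(w')^2/w=(1+b)\,w/(R+r)^2>0$.

**(c) The quartic term.** With $\rho=r/R$, we claim that
$$
h\le w^2+\frac{16}b\,\rho^b\,w . \tag{7}
$$
If $\rho\le1$, then $w\ge\frac14$, so $h-w^2\le1-w^2\le4\rho\le16\rho^bw$. If $\rho\ge1$, then $w\ge\frac14\rho^{-1-b}$, so $h\le\frac1{b\rho}\le\frac4b\rho^bw$. This proves (7).

The factor $\rho^b$ in (7) cancels the coefficient $r^{-b}$ and leaves the small constant $R^{-b}$. This is the reason for the exponent in $w$. Indeed, $\operatorname{div}X+bh\le(3+b)h$ by (5), so (7) gives
$$
N(u)\le(3+b)P(v)+\frac{64}b\,R^{-b}\int|u|^2|v|^2 .
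$$
By Hölder's and Sobolev's inequalities and (4),
$$\int|u|^2|v|^2\le\|u\|_3^2\|v\|_6^2\lesssim\|\nabla v\|_2^2 .$$
Since $w\le1$ and $|\nabla\sqrt w|\le1/R\le\delta$, (4) also gives $\|v\|_2\le\|Q\|_2$ and
$$
\|\nabla v\|_2\le\|\nabla u\|_2+\delta\|Q\|_2\le(1-\delta)\|\nabla Q\|_2 .
$$
Hence (B) yields $(3+b)P(v)\le4(1-\delta)\|\nabla v\|_2^2$. Altogether,
$$
N(u)\le\big(4-4\delta+C_0R^{-b}\big)\|\nabla v\|_2^2 \tag{8}
$$
for some $C_0=C_0(b)\ge1$.

**(d) Integration in time.** Fix $R=(C_0/\delta)^{1/b}$, which is at least $1/\delta$. By (6) and (8),
$$A'\ge3\delta\|\nabla v\|_2^2 .$$
Since $|A|\lesssim R$,
$$
\int_{\mathbb R}\|v(t)\|_6^2\,dt\lesssim\int_{\mathbb R}\|\nabla v(t)\|_2^2\,dt\lesssim\frac R\delta\lesssim\delta^{-1-1/b}.
$$
The lemma follows because $|u|\le(1+L)|v|$ for $r\le L$. ∎

### Step 4. Scattering

Let $S(T)=\|u\|_{L^2([-T,T];W^{1,6})}$, which is finite by (A). By Duhamel's formula, (C), Lemma 1, and Lemma 2 with $L=1/\varepsilon$,
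$$
S(T)\lesssim1+\|F(u)\|_{L^2([-T,T];W^{1,6/5})}\lesssim1+(\varepsilon^{1-b}+\varepsilon^b)\,S(T)+\varepsilon^{-1-b}\delta^{-\frac{1+b}{2b}} .
$$
Fix $\varepsilon=\varepsilon(b)$ so small that the term containing $S(T)$ can be absorbed on the left. Letting $T\to\infty$ gives
$$
\|u\|_{L^2(\mathbb R;W^{1,6})}+\|F(u)\|_{L^2(\mathbb R;W^{1,6/5})}\lesssim\delta^{-\frac{1+b}{2b}} . \tag{9}
$$
By Duhamel's formula and the second estimate in (C), for $t_1<t_2$,
$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^2([t_1,t_2];W^{1,6/5})} .
$$
By (9), the right side tends to $0$ as $t_1,t_2\to+\infty$, and also as $t_1,t_2\to-\infty$. So $e^{-it\Delta}u(t)$ has limits $u_\pm$ in $H^1$. Since $e^{it\Delta}$ is unitary on $H^1$, the solution scatters in both time directions.

Finally, $g'(y)=y(1-y^{1+b})\le2(1-y)$ on $[0,1]$. Hence
$$
E(Q)-E(u_0)=\|\nabla Q\|_2^2\,\big(g(1)-g(1-2\delta)\big)\lesssim\delta^2,
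$$
and (9) gives (3). ∎
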